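\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\title{Bigness of Relative Pluricanonical Direct Images via Cross Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Fu and Xiao that settles the Green--Griffiths bigness conjecture at levels $m\geq2$. For a fibration of maximal birational variation with general fiber $F$ of general type, every ordinary symmetric power of $f_*\omega_{X/Y}^{\otimes m}$ is tautologically big. We need only $h^0(F,mK_F)>0$, in place of global generation or birationality of $|mK_F|$. Maximal variation makes the coordinates of the base algebraic over the cross ratios of points in a fiber. Cauchy's bound for the roots of a polynomial and the optimal Ohsawa--Takegoshi theorem turn this fact into positivity.
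\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

When the fibers of a projective family vary, its relative pluricanonical direct images are expected to be strictly positive. Viehweg proved that these sheaves are weakly positive \cite{Viehweg1983}. Koll\'ar proved that one of them has big determinant if the fibers are of general type and vary maximally \cite{Kollar1987}. For such families, Green and Griffiths conjectured that the symmetric powers of the $m$-th direct image are big, from the exponent $h^0(F,mK_F)$ onward, whenever $mK_F$ is globally generated on a general fiber $F$ \cite[Conjecture~VI.C.30]{GreenGriffiths2018}. Fu and Xiao \cite{FuXiao2026} recently proved a stronger statement for $m\geq2$ and disproved the conjecture for $m=1$.

Their proof constructs a fixed-point Hermitian metric, establishes its generic smoothness, computes its curvature, and identifies the curvature kernel by two deformation arguments. The metric is then extended by comparison with the Narasimhan--Simha metric. We give a proof in which no metric is differentiated. Apart from resolution of singularities and textbook facts, its only input is the optimal $L^2$ extension theorem.

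\subsection{Tautological bigness}
We work over the complex numbers. For a fibration $f:X\to Y$ put $E_m=f_*\omega_{X/Y}^{\otimes m}$. The variation $\operatorname{Var}(f)$ is the smallest transcendence degree over $\C$ of a subfield of $\overline{\C(Y)}$ over which the geometric generic fiber has a birational model.

Let $\mathcal F$ be a coherent sheaf of positive rank on $Y$. Exactly one irreducible component of $\operatorname{Proj}_Y\operatorname{Sym}^\bullet\mathcal F$ dominates $Y$. We give it the reduced structure and denote it by $\mathbb P_{\mathrm{pr}}(\mathcal F)$. Following \cite{FuXiao2026}, we say that $\mathcal F$ is \emph{tautologically big} if $\cO(1)$ is big on $\mathbb P_{\mathrm{pr}}(\mathcal F)$. No reflexive hulls are taken anywhere in this paper.

\begin{introtheorem}[Tautological bigness]\label{thm:main}
Let $f:X\to Y$ be a surjective morphism with connected fibers between smooth connected projective varieties, with $\dim X>\dim Y>0$. Suppose that the general fiber $F$ is of general type and that $\operatorname{Var}(f)=\dim Y$. Let $m\geq2$ satisfy $h^0(F,mK_F)>0$, and let $\ell\geq1$. Then every coherent quotient of $E_m^{\otimes\ell}$ of positive rank is tautologically big. In particular, $\operatorname{Sym}^\ell E_m$ is tautologically big.
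\end{introtheorem}

Fu and Xiao prove the last assertion when $mK_F$ is globally generated or $|mK_F|$ defines a birational map \cite[Theorem~2]{FuXiao2026}. Each condition implies $h^0(F,mK_F)>0$, so Theorem~\ref{thm:main} contains their bigness theorem in full. We neither use nor reprove their other results, such as the curvature estimates for the fixed-point metric.

\subsection{Cross ratios and decay}
Map the fibers birationally to projective space by a pluricanonical system. Sufficiently many general points of a fiber determine its image, so their cross ratios determine its birational type. Maximal variation then forces each affine coordinate $y_i$ of $Y$ to satisfy a polynomial equation whose coefficients are projective invariants of the points. These invariants are pluricanonical forms on a fiber power of $f$. Let $P$ be the product of the leading coefficients. Cauchy's root bound gives
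\[
 \|P_y\|\,e^{\psi(y)}\leq\frac1{1+|y|}
\]
for a plurisubharmonic (psh) function $\psi$ on a Zariski-open subset of $Y$. We insert a small negative power of $|P|$ in the integral defining the pseudonorm on $E_m$. By H\"older's inequality, the dual norm inherits the decay. Decay along the hyperplane at infinity $H$ says that $\cO(1)-\varepsilon H$ is pseudoeffective, and bigness follows.

Several ideas here come from earlier work. Extracting positivity from a projective classifying map is the principle of Koll\'ar's ampleness lemma \cite{Kollar1990}. Quotients of fiber powers by the projective group appear in Abramovich \cite{Abramovich1997}, and integrals of determinants over powers of a variety appear in Berman \cite{Berman2018}. Perturbing by a small multiple of a divisor on a fiber power is Viehweg's method \cite{Viehweg1983II}, of which Cao--P\u aun \cite{CaoPaun2017} gave a metric version. As Fu and Xiao observe, Koll\'ar's theorem together with \cite{CaoPaun2017,PaunTakayama2018} already yields bigness in overlapping cases where $E_m$ is locally free. Our contribution is the decay estimate and its direct use in the pseudonorm. It replaces both the theorem on determinants and the transfer of positivity to $E_m$. We only form fiber powers over the smooth locus, so we need no semistable reduction or flattening, and no analysis of singular fiber products.

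Section~\ref{sec:pseudonorms} derives three lemmas from the extension theorem. They are variants of known results, which are credited there. Section~\ref{sec:variation} proves the decay estimate, and Section~\ref{sec:bigness} deduces Theorem~\ref{thm:main}.

\section{Pseudonorms and extension}\label{sec:pseudonorms}

\subsection{Integral conventions}
Let $M$ be a compact connected complex manifold and $m\geq1$. A section $s\in H^0(M,mK_M)$ defines a measure $|s|^{2/m}$, where $|dz_1\wedge\dots\wedge dz_n|^2$ is Lebesgue measure. Given also $0\ne P\in H^0(M,kK_M)$ and $\delta\geq0$, put
\begin{equation}\label{eq:norms}
 p=\frac{2+k\delta}{m},\qquad
 \|s\|=\Bigl(\int_M|s|^{2/m}\Bigr)^{m/2},\qquad
 \|s\|_P=\Bigl(\int_M|s|^p|P|^{-\delta}\Bigr)^{1/p}.
\end{equation}
This value of $p$ makes the last integrand a measure. The unweighted case $\delta=0$, with $P=1$ and $k=0$, is allowed and gives $\|s\|_P=\|s\|$. For $k,\delta>0$, H\"older's inequality applied to
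\[
 |s|^{2/m}=\bigl(|s|^p|P|^{-\delta}\bigr)^{2/(mp)}\bigl(|P|^{2/k}\bigr)^{k\delta/(mp)}
\]
gives
\begin{equation}\label{eq:holder}
 \|s\|\leq\|s\|_P\,\|P\|^{\delta/p},
\end{equation}
where $\|P\|$ is the pseudonorm of level $k$.

\subsection{Extension from a fiber}
In this subsection $g:Z\to B$ is a projective holomorphic map from a complex manifold onto a ball $B\subset\C^d$, with connected fibers. The center $0$ is a regular value, and other fibers may be singular. The coordinates of $B$ identify $K_{Z/B}$ with $K_Z$. We use the Ohsawa--Takegoshi theorem with the optimal constant of B\l ocki and Guan--Zhou \cite{Blocki2013,GuanZhou2015}, in the following form.

\begin{theorem}[{\cite[Theorem~14.4]{HaconPopaSchnell2018}}]\label{thm:OT}
Let $L$ be a line bundle on $Z$ with a singular metric $e^{-\varphi}$ whose weights are psh and not identically $-\infty$ on $Z_0$. Every $s\in H^0(Z_0,K_{Z_0}+L)$ with $\int_{Z_0}|s|^2e^{-\varphi}<\infty$ has an extension $S\in H^0(Z,K_{Z/B}+L)$ such that
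\[
 \frac1{\operatorname{vol}B}\int_Z|S|^2e^{-\varphi}\leq\int_{Z_0}|s|^2e^{-\varphi}.
\]
\end{theorem}

Fix $P\in H^0(Z,kK_{Z/B})$ not identically zero on $Z_0$, and $\delta\geq0$ such that $p\leq2$. For $S\in H^0(Z,mK_{Z/B})$ put
\[
 I(S)=\frac1{\operatorname{vol}B}\int_Z|S|^p|P|^{-\delta}.
\]
By Fubini's theorem, this is the mean of $\|S|_{Z_t}\|_P^p$ over $t\in B$. The next argument is due to Berndtsson and P\u aun \cite{BerndtssonPaun2010}; see also \cite{PaunTakayama2018}.

\begin{lemma}[$L^p$ extension]\label{lem:extension}
Let $s\in H^0(Z_0,mK_{Z_0})$ satisfy $\|s\|_P=1$. If $s$ has an extension $S$ with $I(S)<\infty$, then the infimum of $I$ over all extensions of $s$ is at most $1$.
\end{lemma}
\begin{proof}
Let $S$ be any extension with $I(S)<\infty$. The functions $\varphi=(2-p)\log|S|+\delta\log|P|$ are psh. They are the weights of a metric on $(m-1)K_{Z/B}$, because $(2-p)m+k\delta=2(m-1)$. Since $\int_{Z_0}|s|^2e^{-\varphi}=\|s\|_P^p=1$, Theorem~\ref{thm:OT} gives an extension $S'$ with
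\[
 \frac1{\operatorname{vol}B}\int_Z|S'|^2|S|^{p-2}|P|^{-\delta}\leq1.
\]
Now $|S'|^p=(|S'|^2|S|^{p-2})^{p/2}(|S|^p)^{1-p/2}$, so H\"older's inequality gives $I(S')\leq I(S)^{1-p/2}$. The finite infimum $I_*$ therefore satisfies $I_*\leq I_*^{1-p/2}$, whence $I_*\leq1$.
\end{proof}

\subsection{Plurisubharmonicity of dual norms}
Now let $g:Z\to U$ be a smooth projective morphism of smooth varieties with connected fibers. Assume that $\mathcal E=g_*\cO_Z(mK_{Z/U})$ is a nonzero vector bundle with fibers $\mathcal E_y=H^0(Z_y,mK_{Z_y})$. Let $P\in H^0(Z,kK_{Z/U})$ vanish identically on no fiber. For an $a$-linear form $\Phi$ on $\mathcal E_y$ put
\[
 \|\Phi\|_P^*=\sup\bigl\{|\Phi(s_1,\dots,s_a)|:\|s_i\|_P\leq1\text{ for all }i\bigr\}.
\]
We write $\|\Phi\|^*$ in the unweighted case. The following lemma adapts the positivity theorem for pseudonorms of Deng--Wang--Zhang--Zhou \cite{DWZZ2020}, whose method goes back to \cite{GuanZhou2015,HaconPopaSchnell2018}.

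\begin{lemma}[Dual norms]\label{lem:psh}
If $\delta\geq0$ is sufficiently small and $p\leq2$, then $\log\|\Phi\|_P^*$ is psh on the total space of $(\mathcal E^*)^{\otimes a}$ and is finite off the zero section.
\end{lemma}
\begin{proof}
The points of $Z$ at which the restriction of $P$ to the fiber vanishes to order greater than $\mu$ form a Zariski-closed set. These sets decrease with $\mu$ and have empty intersection, so one of them is empty. Fix such a $\mu$ and take $\delta\mu<2$. By Weierstrass preparation, $|P|^{-\delta}$ is locally integrable on every fiber. The same holds on the pullback of $Z$ by any holomorphic disk in $U$, where $P$ also vanishes to order at most $\mu$.

Thus $\|s\|_P$ is finite, and it is positive for $s\ne0$. By Fatou's lemma it is lower semicontinuous on $\mathcal E$. Maximizing $|\Phi(s_1,\dots,s_a)|/\prod\|s_i\|_P$ over the unit spheres of a smooth metric shows that $\|\Phi\|_P^*$ is attained and upper semicontinuous. It is positive for $\Phi\neq0$.

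Let $t\mapsto\Phi_t$ be a holomorphic map from a neighborhood of the closed unit disk $\overline D$ to $(\mathcal E^*)^{\otimes a}$, with $\Phi_0\ne0$. Pull $Z$ back by the underlying map to $U$. Choose $s_1,\dots,s_a$ with $\|s_i\|_P=1$ attaining $\|\Phi_0\|_P^*$. They extend to sections of the pulled-back vector bundle near $\overline D$, and these extensions have finite $I$ over $D$. Given $\theta>1$, Lemma~\ref{lem:extension} provides extensions $S_i$ over $D$ with $I(S_i)\leq\theta$. The function $\Phi_t(S_1(t),\dots,S_a(t))$ is holomorphic, and its modulus is at most $\|\Phi_t\|_P^*\prod\|S_i(t)\|_P$. The submean inequality for its logarithm and Jensen's inequality give
\[
 \log\|\Phi_0\|_P^*
 \leq\frac1\pi\int_D\Bigl(\log\|\Phi_t\|_P^*+\sum_i\log\|S_i(t)\|_P\Bigr)
 \leq\frac1\pi\int_D\log\|\Phi_t\|_P^*+\frac ap\log\theta.
\]
Letting $\theta\to1$ proves the lemma.
\end{proof}

\subsection{A bound near singular fibers}
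Return to $f:X\to Y$ and put $E=E_m$. Let $U\subset Y$ be a dense Zariski-open set over which $f$ is smooth and $E$ is a vector bundle with fibers $H^0(X_y,mK_{X_y})$. For $y\in U$, the K\"unneth formula identifies $E_y^{\otimes N}$ with $H^0(X_y^N,mK_{X_y^N})$. This defines $\|t\|$ for $t\in E_y^{\otimes N}$.

The next lemma bounds dual norms in terms of sections of $E$ itself, even at points where $E$ is not reflexive. It plays the role of \cite[Lemma~5.1]{FuXiao2026} and uses the same functional-analytic idea, found also in \cite[\S15]{HaconPopaSchnell2018}. The passage to products follows \cite{DWZZ2018}.

\begin{lemma}[Boundary bound]\label{lem:boundary}
Every $y_0\in Y$ has an open neighborhood $W$ and sections $e_1,\dots,e_q\in H^0(W,E)$ with the following property. For each $N\geq1$ there is a constant $C_N$ such that
\[
 |\Theta(t)|\leq C_N\|t\|\max_{j_1,\dots,j_N}|\Theta(e_{j_1}\otimes\dots\otimes e_{j_N})|
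\]
for all $y\in W\cap U$, $t\in E_y^{\otimes N}$ and $\Theta\in(E_y^{\otimes N})^*$.
\end{lemma}
\begin{proof}
Choose coordinates such that sections $e_1,\dots,e_q$ generate $E$ on the ball $B(y_0,5)$. Put $W=B(y_0,1)$ and $W'=B(y_0,2)$. The map
\[
 \cO(W')^q\longrightarrow H^0(f^{-1}W',mK_{X/Y}),\qquad(a_j)\longmapsto\sum a_je_j,
\]
is surjective by Cartan's Theorem~B. It is continuous for the Fr\'echet topologies of locally uniform convergence, hence open. By the submean inequality, sections with sufficiently small $\int_{f^{-1}W'}|S|^{2/m}$ lie in any given neighborhood of zero. By homogeneity there is therefore a constant $C$ such that every section $S$ can be written as $\sum a_je_j$ with
\[
 \sup_W|a_j|\leq C\Bigl(\int_{f^{-1}W'}|S|^{2/m}\Bigr)^{m/2}.
\]

Let $y\in W\cap U$ and $s\in E_y$ with $\|s\|=1$. A constant linear combination of the $e_j$ extends $s$ over $B(y,3)$ with finite $I$. Lemma~\ref{lem:extension}, with $\delta=0$, gives an extension $S$ over $B(y,3)\supset W'$ with $I(S)\leq2$. Hence $s=\sum a_j(y)e_j(y)$, with coefficients bounded independently of $y$ and $s$. This proves the case $N=1$.

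For general $N$, choose among the vectors $e_j(y)$ a basis of $E_y$ whose determinant has maximal modulus. By Cramer's rule, its dual basis satisfies $|\xi_i(e_j)|\leq1$ for all $i,j$. The case $N=1$ gives
\[
 |\xi_i(s)|^{2/m}\leq C_1^{2/m}\int_{X_y}|s|^{2/m}\qquad(s\in E_y).
\]
Apply this to $t$ in one variable at a time and use Fubini's theorem. We obtain
\[
 |(\xi_{i_1}\otimes\dots\otimes\xi_{i_N})(t)|\leq C_1^N\|t\|.
\]
These numbers are the coefficients of $t$ in the product basis, so $C_N=(qC_1)^N$ works.
\end{proof}

\section{Cross ratios and maximal variation}\label{sec:variation}

Let $f$ be as in Theorem~\ref{thm:main}. Choose $b\geq1$ such that $|bK|$ is birational on the geometric generic fiber, and let $r\geq2$ be the rank of $E_b$. The level $b$ is unrelated to $m$. Fix a very ample divisor $H$ on $Y$. The corresponding embedding gives affine coordinates $y_1,\dots,y_M$ on $Y\setminus H$, and we put $|y|=\max|y_i|$.

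Choose a dense Zariski-open set $U\subset Y\setminus H$ over which $f$ is smooth, the sheaves $E_m$ and $E_b$ are locally free and commute with base change, and $E_b$ has a frame $v=(\sigma_1,\dots,\sigma_r)$. Let $Z\to U$ be the $N$-fold fiber power of $f^{-1}U\to U$. It is smooth and projective with fibers $X_y^N$, and $Z$ is irreducible. At $(x_1,\dots,x_N)\in Z$ we have the vectors $v_\nu=v(x_\nu)$. Each becomes an element of $\C^r$ once $bK_{X/Y}$ is trivialized at $x_\nu$.

\subsection{The field of projective invariants}
Let $R_j$ be the space of $\operatorname{SL}_r$-invariant polynomials on $(\C^r)^N$ that are homogeneous of degree $j$ in each of the $N$ vectors. For $Q\in R_j$, the expression $Q(v)=Q(v_1,\dots,v_N)$ is a section of $jbK_{Z/U}$. Writing $\gamma\in\operatorname{GL}_r$ as a scalar times an element of $\operatorname{SL}_r$ gives
\begin{equation}\label{eq:covariance}
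 |Q(\gamma v)|=|\det\gamma|^{jN/r}|Q(v)|.
\end{equation}
The quotients $Q(v)/Q'(v)$, where $Q,Q'$ lie in the same $R_j$ and $Q'(v)\ne0$, form a subfield $\mathcal K$ of $\C(Z)$.

\begin{lemma}[Algebraicity of the base]\label{lem:algebraic}
If $N$ is sufficiently large, then every $y_i$ is algebraic over $\mathcal K$.
\end{lemma}
\begin{proof}
Let $\Omega=\overline{\C(Y)}$, and let $\eta\in U(\Omega)$ be the geometric generic point. The closure $V\subset\mathbb P^{r-1}_\Omega$ of the image of $X_\eta$ under $v$ is irreducible, lies in no hyperplane, and is birational to $X_\eta$. Choose $e$ such that $V$ is cut out as a scheme by forms of degree $e$. The space of forms of degree $e$ vanishing on $V$ has a basis with coefficients in $\C(Y)$. On a dense open set $U'\subset U$, these forms have regular coefficients and remain linearly independent. For $z\in U'(\Omega)$, let $J_z$ be the span of their values at $z$. Then $J_z$ vanishes on the image of $X_z$ and is defined over the subfield $\C(z)\subset\Omega$ generated by the coordinates of $z$. Its codimension $\rho$ in the space of forms of degree $e$ does not depend on $z$.

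Take $N\geq\max\{\rho,r+2\}$. Let $Z^\circ\subset Z$ be the open set, lying over $U'$, on which any $r$ of the vectors $v_\nu$ are independent and the points $[v_\nu]$ impose $\rho$ independent conditions on forms of degree $e$. General points of $X_\eta$ satisfy both conditions, so $Z^\circ$ is nonempty. At an $\Omega$-point of $Z^\circ$ over $z$, the space $J_z$ consists exactly of the forms of degree $e$ vanishing at all the $[v_\nu]$.

Let $D_h(w)$ be the determinant of $v_1,\dots,v_r$ with $v_h$ replaced by $w$. The projective transformation $w\mapsto[D_h(w)/D_h(v_{r+1})]_{h=1}^r$ sends $[v_1],\dots,[v_{r+1}]$ to the standard frame. It sends $[v_\nu]$ to the point whose affine coordinates are the cross ratios
\[
 c_{h\nu}=\frac{D_h(v_\nu)\,D_1(v_{r+1})}{D_h(v_{r+1})\,D_1(v_\nu)}
 \qquad(2\leq h\leq r,\quad r+2\leq\nu\leq N).
\]
These functions are regular on $Z^\circ$. They belong to $\mathcal K$: the product $\Pi$ of all maximal minors of $(v_1,\dots,v_N)$ lies in some $R_j$, and $\Pi c_{h\nu}$ lies in the same $R_j$. Let $c=(c_{h\nu})$, and let $\Gamma$ be the closure of $c(Z^\circ)$. Two $\Omega$-points of $Z^\circ$ with the same image under $c$ give projectively equivalent configurations, and hence projectively equivalent spaces $J_z$.

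Suppose that $y_i$ is transcendental over $\mathcal K$, hence over $\C(\Gamma)$. Then $(c,y_i):Z^\circ\to\Gamma\times\mathbb A^1$ is dominant. By Chevalley's theorem, its image contains $\Gamma^\circ\times\{\lambda\}$ for some $\lambda\in\C$ and some dense open set $\Gamma^\circ\subset\Gamma$. The dense open set $c^{-1}(\Gamma^\circ)$ has an $\Omega$-point $x$ over $\eta$. Choose $x'\in Z^\circ(\Omega)$ with $c(x')=c(x)$ and $y_i(x')=\lambda$, and let $z\in U'(\Omega)$ be its image. Then $V$, the zero scheme of $J_\eta$, is isomorphic to the zero scheme of $J_z$. So $X_\eta$ has a birational model over $\C(z)$. But $z$ lies in the proper subvariety $\{y_i=\lambda\}$ of $U$, so $\C(z)$ has transcendence degree less than $\dim Y$. This contradicts $\operatorname{Var}(f)=\dim Y$.
\end{proof}

\subsection{The decay estimate}
\begin{proposition}[Decay at infinity]\label{prop:decay}
For every sufficiently large $N$ there are an integer $k\geq1$, a nonzero algebraic section $P\in H^0(Z,kK_{Z/U})$, and a psh function $\psi:U\to\mathbb R$ such that the restrictions $P_y=P|_{X_y^N}$ satisfy
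\begin{equation}\label{eq:decay}
 \|P_y\|\,e^{\psi(y)}\leq\frac1{1+|y|}\qquad(y\in U).
\end{equation}
\end{proposition}
\begin{proof}
Fix $i$. By Lemma~\ref{lem:algebraic}, after clearing denominators, there is a relation
\[
 Q_0(v)y_i^n+Q_1(v)y_i^{n-1}+\dots+Q_n(v)=0
\]
on $Z$, with all $Q_h$ in one space $R_{j_i}$, $j_i\geq1$, and $Q_0(v)\ne0$. Where $Q_0(v)$ does not vanish, Cauchy's root bound gives $|y_i|\leq1+\max_{h\geq1}|Q_h(v)/Q_0(v)|$. Hence, everywhere on $Z$,
\[
 (1+|y_i|)\,|Q_0(v)|\leq3\max_h|Q_h(v)|.
\]
Let $s=(s_1,\dots,s_r)$ be any basis of $H^0(X_y,bK_{X_y})$. Write $s=\gamma v|_{X_y}$ with $\gamma\in\operatorname{GL}_r$, and put $|s|=\max_h|s_h|$. By \eqref{eq:covariance} and homogeneity, on $X_y^N$ we have
\[
 |\det\gamma|^{j_iN/r}(1+|y_i|)\,|Q_0(v)|
 \leq3\max_h|Q_h(\gamma v)|
 \leq C\prod_{\nu=1}^N|s(x_\nu)|^{j_i}.
\]
The constant depends only on the polynomials $Q_h$, and not on $y$ or $s$.

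Let $P$ be the product of the leading coefficients $Q_0(v)$ for $i=1,\dots,M$. Put $j=\sum j_i$ and $k=jb$. Multiplying the $M$ inequalities gives, with a new constant,
\[
 |\det\gamma|^{jN/r}(1+|y|)\,|P|\leq C\prod_{\nu=1}^N|s(x_\nu)|^{j}.
\]
Suppose now that $\|s_h\|\leq1$ for all $h$, so that $\int_{X_y}|s|^{2/b}\leq r$. Raise the inequality to the power $2/k$ and integrate over $X_y^N$. This yields
\[
 |\det\gamma|^{jN/r}(1+|y|)\,\|P_y\|\leq C':=Cr^{Nk/2}.
\]
The $r$-linear form $\Delta_y:(s_1,\dots,s_r)\mapsto\det\gamma$ is a nowhere vanishing holomorphic section of $(E_b^*)^{\otimes r}$ over $U$. The supremum of $|\det\gamma|$ over the bases just considered is $\|\Delta_y\|^*$. Therefore \eqref{eq:decay} holds with
\[
 \psi(y)=\frac{jN}r\log\|\Delta_y\|^*-\log C'.
\]
This function is finite and psh by the unweighted case of Lemma~\ref{lem:psh}, applied to $f^{-1}U\to U$ at level $b$.
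\end{proof}

\section{Proof of tautological bigness}\label{sec:bigness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E=E_m$, and let $\mathcal F$ be a quotient of $E^{\otimes\ell}$ of positive rank. Apply Proposition~\ref{prop:decay} with $N=a\ell$ for a large integer $a$, and shrink $U$ so that $P_y\ne0$ for every $y\in U$. The direct image of $mK_{Z/U}$ is $E^{\otimes N}|_U$. Since $m\geq2$, we can choose a rational $\delta>0$ that is small enough for Lemma~\ref{lem:psh} and satisfies $p=(2+k\delta)/m\leq2$.

For $y\in U$ and $\xi\in(E_y^{\otimes\ell})^*$, regard $\xi^{\otimes a}$ as a linear form on $H^0(Z_y,mK_{Z_y})$ and define
\[
 u(\xi)=\frac1a\Bigl(\log\|\xi^{\otimes a}\|_P^*+\frac\delta p\,\psi(y)\Bigr),
 \qquad\varepsilon=\frac\delta{ap}.
\]
By Lemma~\ref{lem:psh}, $u$ is psh on the total space of $(E^{\otimes\ell})^*|_U$ and finite off the zero section. It satisfies $u(\lambda\xi)=u(\xi)+\log|\lambda|$.

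Take $W$ and $e_1,\dots,e_q$ from Lemma~\ref{lem:boundary} near an arbitrary point of $Y$. Let $e_I$ run over the $\ell$-fold tensor products of the $e_j$. For $y\in W\cap U$ and $t\in E_y^{\otimes N}$, that lemma and \eqref{eq:holder} give
\[
 |\xi^{\otimes a}(t)|\leq C_N\|t\|\max_I|\xi(e_I)|^a
 \leq C_N\|t\|_P\,\|P_y\|^{\delta/p}\max_I|\xi(e_I)|^a.
\]
Together with \eqref{eq:decay}, this shows that
\[
 u(\xi)\leq\log\max_I|\xi(e_I)|-\varepsilon\log(1+|y|)+O(1).
\]
Shrink $W$ and let $h$ be an equation of $H$ on it. The functions $h,hy_1,\dots,hy_M$ represent generating sections of $\cO_Y(H)$, so we may assume that $|h|(1+|y|)$ is bounded below by a positive constant. Consequently
\begin{equation}\label{eq:final}
 u(\xi)-\varepsilon\log|h|\leq\log\max_I|\xi(e_I)|+O(1)
 \qquad\text{over }W\cap U.
\end{equation}

Let $T\to\mathbb P_{\mathrm{pr}}(\mathcal F)$ be a projective resolution, $\pi:T\to Y$ the projection, and $L$ the pullback of $\cO(1)$. There is a surjection $\pi^*E^{\otimes\ell}\to L$. A local frame $\xi$ of $L^{-1}$ thus defines a surjection from $\pi^*E^{\otimes\ell}$ to $\cO_T$ on its domain. In particular, the functions $\xi(e_I)$ are holomorphic, also at points over $Y\setminus U$.

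Over $U$, the frame $\xi$ is a holomorphic map to the complement of the zero section in $(E^{\otimes\ell})^*$, and $h$ has no zeros. Hence
\[
 \varphi=2u(\xi)-\varepsilon\log|h\circ\pi|^2
\]
is finite and psh there. By \eqref{eq:final}, it is locally bounded above near the proper analytic set $\pi^{-1}(Y\setminus U)$. It therefore extends uniquely as a psh function. Replacing $\xi$ by $\lambda\xi$ and $h$ by $\lambda'h$, for units $\lambda$ and $\lambda'$, adds $\log|\lambda|^2-\varepsilon\log|\lambda'\circ\pi|^2$ to $\varphi$. So the extended functions are the weights of a semipositive singular metric on $L-\varepsilon\pi^*H$, and this $\mathbb Q$-divisor is pseudoeffective.

For large $c$, the line bundle $\cO(1)$ twisted by the pullback of $cH$ is ample on $\mathbb P_{\mathrm{pr}}(\mathcal F)$. Thus $L+c\pi^*H$ is big, and
\[
 (c+\varepsilon)L=c\,(L-\varepsilon\pi^*H)+\varepsilon\,(L+c\pi^*H)
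\]
is the sum of a pseudoeffective class and a big class. Hence $L$ is big. Since bigness is invariant under birational pullback, $\cO(1)$ is big on $\mathbb P_{\mathrm{pr}}(\mathcal F)$.
\end{proof}

\begin{remark}[The role of the level]
The hypothesis $m\geq2$ is used once, to find $\delta>0$ with $2+k\delta\leq2m$. No such $\delta$ exists for $m=1$, and the conclusion is then false by \cite[Theorem~3]{FuXiao2026}. Birationality is needed only at the auxiliary level $b$. This is why no condition on $|mK_F|$ other than nonemptiness appears.
\end{remark}

\end{document}
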